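\documentclass[a4paper,USenglish,thm-restate]{lipics-v2021}
\usepackage{amsmath,amssymb,xspace}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\poly}{poly}
\newcommand{\CC}{\textsc{Clique Cover}\xspace}
\newcommand{\Cover}{\mathrm{Cover}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\hideLIPIcs
\nolinenumbers

\title{Short Proofs for Clique Cover on Unit Disk and Unit Ball Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{Clique cover, unit disk graphs, subexponential algorithms}

\begin{document}
\maketitle

\begin{abstract}
\CC asks whether the vertices of a graph can be split into at most $k$ cliques. Koana, Purohit and Simonov showed that on unit disk graphs with given centers the problem is solvable in time $2^{O(\sqrt n)}$. Their proof combines a separation theorem of Capoyleas, Rote and Woeginger with dynamic programming over the weighted tree decompositions of de Berg et al.

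We give a short proof that assumes neither result. The algorithm guesses the cliques meeting one row or column of the unit grid and recurses on the two sides. It uses polynomial space, and its running time is also bounded by $n^{O(\sqrt k)}$. We also shorten the proof that the ETH excludes $2^{o(n)}$-time algorithms on unit ball graphs, and lower the dimension in that result from $5$ to $4$.
\end{abstract}

\section{Introduction}

A basic way to cluster points in $\mathbb{R}^d$ is to divide them into $k$ groups, each of diameter at most a given threshold. Joining every two points whose distance is within the threshold produces a unit ball graph, and the admissible groups are exactly its cliques. The clustering task thus becomes \CC: decide whether the vertex set of a graph has a partition into at most $k$ cliques.

The framework of de Berg et al.~\cite{BBKMZ} solves many problems on unit disk graphs in time $2^{O(\sqrt n)}$. It provides a tree decomposition whose bags consist of cliques, each charged the logarithm of its size. This does not immediately handle \CC, because a solution might divide one of these cliques in exponentially many ways.

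Koana, Purohit and Simonov~\cite{KPS} overcame this obstacle with the separation theorem of Capoyleas, Rote and Woeginger~\cite{CRW}: in some optimal solution, the cliques have pairwise disjoint convex hulls. Their $2^{O(\sqrt n)}$-time algorithm is a dynamic program over a nice weighted tree decomposition, with a second dynamic program inside each forget node. We know of no other proof of this bound. They also showed that, under the exponential-time hypothesis (ETH), no $2^{o(n)}$-time algorithm exists in $\mathbb{R}^5$.

\subparagraph*{Our results.}
We give an elementary and self-contained proof of the main theorem of~\cite{KPS}, which is the first sentence below. The second sentence comes out of the same proof.

\begin{restatable}{theorem}{mainalgo}\label{thm:algo}
Given the centers of an $n$-vertex unit disk graph, with coordinates of $\poly(n)$ bits, one can solve \CC in time $2^{O(\sqrt n)}$. The algorithm uses polynomial space, and its running time is also at most $n^{O(\sqrt k)}$.
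\end{restatable}

There are two simplifications. The first removes the tree decomposition and both dynamic programs. We measure progress by the number of occupied grid cells rather than the number of points, and then a single row or column is a good enough separator. We guess the cliques that meet it in full and delete them. What remains is two ordinary instances of \CC, with no boundary conditions to record.

The second is a short proof of the separation theorem. The shortest earlier proof we know, by Dumitrescu and Pach~\cite[Section~4]{DP}, cuts two overlapping polygons into petals, determines the conflict graph of the petals in three lemmas, and compares perimeters. We compare support functions instead, and one sign change shows where to cut. Degenerate point sets need no separate treatment.

Several ideas are borrowed. Uncrossing two cliques to decrease a potential is due to~\cite{CRW}; their potential, the total perimeter, is the integral of ours. Describing a clique by its separating lines appears in~\cite{CRW,DP,PS,KPS}, and Lemma~\ref{lem:list} is a variant of the enumeration lemma in~\cite{KPS}. Lemma~\ref{lem:strip} applies the quantile argument for axis-parallel separators of Carmi et al.~\cite{Carmi} (see also~\cite{LM}) to cells, with the logarithmic charging of~\cite{BBKMZ}. Guessing a solution along a separator is a familiar route to $n^{O(\sqrt k)}$ bounds; see~\cite{MP}.

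Independently of the algorithm, we give a shorter proof of the exponential lower bound of~\cite{KPS}, which also saves one dimension.

\begin{restatable}{theorem}{mainlb}\label{thm:lb}
Unless the ETH fails, no algorithm solves \CC on $n$-vertex unit ball graphs in $\mathbb{R}^4$ in time $2^{o(n)}$. This holds even for $k=3$ and with the centers given by rational coordinates of $O(\log n)$ bits.
\end{restatable}

As in~\cite{KPS}, we reduce from \textsc{3-Coloring} and use special vertices to impose color lists along subdivided edges. Our gadget is chosen so that these vertices fit into the four-dimensional construction that Bonamy et al.~\cite{Bonamy} devised for \textsc{Maximum Clique}. The remaining result of~\cite{KPS} excludes time $2^{o(n^{1-1/d})}$ in $\mathbb{R}^d$. For $d\ge4$ it follows from Theorem~\ref{thm:lb}; we do not revisit it for $d\in\{2,3\}$.

\section{Preliminaries}

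\paragraph*{Unit ball graphs.}
A unit ball graph is the intersection graph of congruent closed balls. In the plane we identify the vertices with the set $P$ of centers; coinciding centers can be merged without changing the answer. After scaling, a \emph{clique} is a nonempty subset of $P$ of diameter at most $1$. A \emph{solution} is a partition of $P$ into cliques. It is \emph{optimal} if it has the fewest possible cliques, and \emph{separated} if their convex hulls are pairwise disjoint. Any cover of $P$ by cliques can be trimmed to a solution that is no larger.

\paragraph*{Support functions.}
A \emph{direction} is a point of the unit circle. The \emph{support function} of a finite nonempty set $A\subset\mathbb{R}^2$ maps a direction $u$ to $h_A(u)=\max_{a\in A}\ip au$. It is continuous, and $p\in\conv A$ if and only if $\ip pu\le h_A(u)$ for all $u$.

\paragraph*{The grid.}
A \emph{cell} is a square $[i,i+1)\times[j,j+1)$ with $i,j\in\mathbb{Z}$. It is \emph{occupied} if it contains a point of $P$. Every clique lies in a $2\times2$ block of cells. For an occupied cell $Q$, let $P_Q$ consist of the points of $P$ in the $3\times3$ block centered at $Q$, and let $m_Q=|P_Q|$. Note that $\sum_Q m_Q\le 9|P|$.

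\paragraph*{Exponential-time hypothesis.}
For Theorem~\ref{thm:lb} we use the following consequence of the ETH~\cite{IPZ}: \textsc{3-Coloring} on graphs with $n$ vertices and $m$ edges cannot be solved in time $2^{o(n+m)}$.

\section{Subexponential algorithm for unit disks}

This section proves the algorithmic result.

\mainalgo*

We begin with the separation theorem of Capoyleas, Rote and Woeginger~\cite{CRW}.

\begin{lemma}\label{lem:sep}
Every finite set $P\subset\mathbb{R}^2$ has a separated optimal solution.
\end{lemma}
\begin{proof}
Among the finitely many optimal solutions, take one for which the sum of the support functions of its cliques is minimal in the pointwise order. Let $A,B$ be two of its cliques, and put $\mu=\min(h_A,h_B)$. Then
\[
h_A+h_B=h_{A\cup B}+\mu
\quad\text{and}\quad
\conv A\cap\conv B=\{p:\ip pu\le\mu(u)\text{ for all }u\}.
\]
It suffices to split $A\cup B$ into cliques $A',B'$ with disjoint hulls and $\min(h_{A'},h_{B'})\le\mu$. Indeed, minimality and the first identity then force $\min(h_{A'},h_{B'})=\mu$, and the second gives $\conv A\cap\conv B=\conv A'\cap\conv B'=\emptyset$.

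For $p\in A\cup B$, let $D(p)=\{u:\ip pu>\mu(u)\}$ be the set of directions in which $p$ sticks out of the other clique. If $p\in A$, this is the intersection of the open half-circles $\{u:\ip{p-b}u>0\}$ over $b\in B$. So it is an arc, possibly empty, on which $h_A>h_B$. If $p\in B$, it is likewise an arc on which $h_A<h_B$.

\proofsubparagraph{Cutting the circle.}
Call a pair $a\in A$, $b\in B$ \emph{long} if $\|a-b\|>1$. A long pair exists, since otherwise $A$ and $B$ could be merged. For each long pair, color the direction $v=(a-b)/\|a-b\|$ red and color $-v$ blue. Every $b'\in B$ satisfies $\ip{a-b'}v\ge\|a-b\|-\|b-b'\|>0$. Hence $v\in D(a)$, and symmetrically $-v\in D(b)$. In particular, $h_A-h_B$ is positive at red directions and negative at blue ones.

Take an open arc $\gamma$ with one red end, one blue end, and no colored direction inside. The opposite arc $-\gamma$ has the same properties. By continuity, $h_A-h_B$ has a zero in $\gamma$ and a zero in $-\gamma$. These two zeros cut the circle into open arcs $I$ and $J$, and they separate every colored direction from its opposite. No arc $D(p)$ contains a zero, so each lies within $I$ or within $J$. Therefore every long pair has one point in each of the sets
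\[
X=\{p:\emptyset\ne D(p)\subseteq I\},\qquad
Y=\{p:\emptyset\ne D(p)\subseteq J\}.
\]

\proofsubparagraph{Cutting the plane.}
We claim that $\conv X\cap\conv Y=\emptyset$. For $x\in X$, $u\in D(x)$ and $y\in Y$ we have
\begin{equation}\label{eq:out}
\ip xu>\mu(u)\ge\ip yu,
\end{equation}
and the same holds with $X$ and $Y$ exchanged. So neither set has a point in the hull of the other. If the hulls meet, a vertex of their intersection is therefore a proper crossing of an edge $xx'$ of $\conv X$ with an edge $yy'$ of $\conv Y$. Then $xyx'y'$ is a convex quadrilateral. By~\eqref{eq:out}, each corner $p$ beats both neighboring corners in every direction of $D(p)$, so it is the unique extreme corner in that direction. Hence $D(x),D(y),D(x'),D(y')$ occur around the circle in this order. But they lie alternately in the disjoint arcs $I$ and $J$, which is impossible.

Now take a line that avoids $A\cup B$ and separates $X$ from $Y$. It splits $A\cup B$ into sets $A'\supseteq X$ and $B'\supseteq Y$ with disjoint hulls. Neither contains a long pair, so both are cliques. Every $p\in A'$ has $D(p)\subseteq I$, so $h_{A'}\le\mu$ outside $I$. Similarly $h_{B'}\le\mu$ outside $J$. Since $I\cap J=\emptyset$, we obtain $\min(h_{A'},h_{B'})\le\mu$.
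\end{proof}

Near any one cell, a separated optimal solution has few possible forms.

\begin{lemma}\label{lem:list}
There is a constant $c$ with the following property. For each occupied cell $Q$, one can compute in polynomial time a list of at most $(2m_Q)^c$ families of cliques, each covering $P\cap Q$, such that in every separated optimal solution the cliques meeting $Q$ form a family on the list.
\end{lemma}
\begin{proof}
Fix a separated optimal solution and write $m=m_Q$. The cliques meeting $P_Q$ lie in a $5\times5$ block of cells. There are at most $100$ of them, since otherwise we could improve the solution by regrouping their points into $100$ squares of side $1/2$. A clique meeting $Q$ is contained in $P_Q$ and is separated by a line from each of the others. It is thus the intersection of $P_Q$ with at most $99$ open half-planes.

Half-planes cut at most $m^3$ nonempty subsets out of $P_Q$. Indeed, the directions orthogonal to differences of points of $P_Q$ divide the circle into at most $m^2$ open arcs. On each arc the order of $P_Q$ by $\ip{\cdot}{u}$ is constant, and every subset in question is a prefix of one of these orders. Sorting once per arc finds them all. Form all intersections of $99$ such subsets, allowing repetition, and then all families of at most $100$ intersections. Keep the families that consist of cliques and cover $P\cap Q$. There are at most $(m^{297}+1)^{100}$ of them.
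\end{proof}

Next we find a row or column along which we can afford to try all these forms. Suppose that $t\ge1$ cells are occupied. A \emph{strip} is a nonempty set consisting of all occupied cells in one row or in one column. It is \emph{balanced} if at most $4t/5$ occupied cells lie on each side of it.

\begin{lemma}\label{lem:strip}
Some balanced strip $S$ satisfies $\prod_{Q\in S}2m_Q\le(18|P|/t)^{\sqrt{5t}}$.
\end{lemma}
\begin{proof}
The columns with more than $4t/5$ occupied cells to their right together contain fewer than $t/5$ occupied cells, as the rightmost such column shows. The same holds for left, above and below. So more than $t/5$ occupied cells lie in both a balanced row and a balanced column. A row and a column share only one cell, so there are at least $\sqrt{t/5}$ parallel balanced strips.

By the AM--GM inequality, the product of $2m_Q$ over all occupied cells is at most $(18|P|/t)^t$. Parallel strips are disjoint and every factor exceeds $1$. Hence for one of these strips the product is at most $(18|P|/t)^{t/\sqrt{t/5}}$, as claimed.
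\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
The following procedure $\Cover(P)$ computes the size of an optimal solution. If $P=\emptyset$, it returns $0$. Otherwise it does the following.
\begin{enumerate}
\item Find a strip $S$ as in Lemma~\ref{lem:strip} by inspecting the at most $2|P|$ strips.
\item Go through all ways of choosing, for each $Q\in S$, a family from the list of Lemma~\ref{lem:list}. Let $\mathcal F$ be the union of the chosen families, and let $P_1,P_2$ be the sets of points that $\mathcal F$ leaves uncovered on the two sides of $S$.
\item Return the least value of $|\mathcal F|+\Cover(P_1)+\Cover(P_2)$.
\end{enumerate}

\proofsubparagraph{Correctness.}
We use induction on $|P|$. Each $\mathcal F$ covers all points in $S$, so together with solutions for $P_1$ and $P_2$ it covers $P$. Thus the returned value is at least the optimum. Conversely, take a separated optimal solution from Lemma~\ref{lem:sep}. For one of the choices, $\mathcal F$ is exactly the set of its cliques that meet $S$. Each of its other cliques lies on one side of $S$, since points on opposite sides are more than $1$ apart. These other cliques form solutions for $P_1$ and $P_2$, so the returned value is at most the optimum.

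\proofsubparagraph{Running time.}
Let the input have $n$ points in $t$ occupied cells, and put $f(s)=\sqrt s\,\ln(18n/s)$. This function increases on $(0,n]$, because $\ln 18>2$. A call at depth $j$ has at most $n$ points and at most $t_j=(4/5)^jt$ occupied cells. By Lemmas~\ref{lem:list} and~\ref{lem:strip}, it makes $2^{O(f(t_j))}$ recursive calls and spends polynomial time preparing each. Since
\[
\sum_{j\ge0}f(t_j)
=\sqrt t\,\sum_{j\ge0}\Bigl(\frac45\Bigr)^{j/2}\Bigl(\ln\frac{18n}{t}+j\ln\frac54\Bigr)
=O(f(t)),
\]
the total time is $2^{O(f(t))}\poly(n)$. This is $2^{O(\sqrt n)}$, as $f(t)\le f(n)=\sqrt n\ln18$.

A clique meets at most four cells, so we may reject at once if $t>4k$. Otherwise $f(t)\le2\sqrt k\ln(18n)$, which gives the bound $n^{O(\sqrt k)}$. The recursion has depth $O(\log n)$ and the choices can be tried one at a time, so the space is polynomial. All arithmetic is on rational numbers of $\poly(n)$ bits.
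\end{proof}

\section{Exponential lower bound for $d=4$}

We now turn to unit ball graphs.

\mainlb*

\begin{proof}
Given a graph $G$, we build a graph $H$ that is $3$-colorable exactly when $G$ is, and represent the complement of $H$ by congruent balls in $\mathbb{R}^4$.

The colors are the elements of $\mathbb{Z}_3$. Start with the vertices of $G$, without its edges, and a triangle $c_0c_1c_2$. For every edge $uv$ of $G$ and every color $i$, add a \emph{gadget} with six new vertices $a,a',z,b',b,p$. It consists of the path $u\,a\,a'\,z\,b'\,b\,v$ and the edges
\[
pz,\quad pc_{i-1},\quad pc_{i+1},\quad ac_{i+1},\quad a'c_i,\quad b'c_i,\quad bc_{i-1}.
\]
The resulting graph $H$ has $|V(G)|+18|E(G)|+3$ vertices.

\begin{claim}\label{cl:col}
The graph $H$ is $3$-colorable if and only if $G$ is.
\end{claim}
\begin{claimproof}
We may assume that each $c_i$ has color $i$. It suffices to show that colors of $u$ and $v$ extend to the gadget of $(uv,i)$ precisely when they are not both $i$. In this gadget $p$ must have color $i$. The colors available to $a$ are $\{i,i-1\}$, those available to $b$ are $\{i,i+1\}$, and those available to $a',z,b'$ are $\{i-1,i+1\}$.

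If $u$ and $v$ both have color $i$, then $a'$ is forced to $i+1$ and $b'$ to $i-1$, leaving no color for $z$. If $u$ does not have color $i$, give color $i$ to $a$ and color $b,b',z,a'$ greedily in this order. Each of them loses at most one of its two available colors. The case where $v$ does not have color $i$ is symmetric.
\end{claimproof}

Call the vertices of $G$ and the vertices $z$ \emph{hubs}, and number them $1,\dots,N$. Call the vertices $a,a',b',b,p$ \emph{links}; each link is adjacent to exactly one hub. In a gadget of color $i$, assign to the links $a,a',b',b,p$ the respective \emph{angles}
\[
\varphi=\frac{2\pi i}{3}+\frac{\pi r}{6},\qquad r=5,\ -1,\ 1,\ -5,\ 6.
\]
By inspection, a link is adjacent to $c_\ell$ exactly when its angle is within $\pi/3$ of $2\pi\ell/3$, modulo $2\pi$. Two links are adjacent exactly when they lie in the same gadget and have opposite angles.

Write $e(\alpha)=(\cos\alpha,\sin\alpha)$, and let $\delta=1/(1000N)$ and $\varepsilon=\delta^2$. We place the vertices in $\mathbb{R}^2\times\mathbb{R}^2$ as follows. In the last line, the link has angle $\varphi$, is adjacent to hub $j$, and lies in the gadget whose vertex $z$ is hub $g$.
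\begin{align*}
c_\ell&\mapsto\bigl(e(0),\ -\tfrac54\,e(2\pi\ell/3)\bigr),\\
\text{hub }j&\mapsto\bigl((\sqrt3-\varepsilon)\,e(j\delta),\ 0\bigr),\\
\text{link}&\mapsto\bigl(-\varepsilon\,e(j\delta),\ e(\varphi+g\delta)\bigr).
\end{align*}

\begin{claim}\label{cl:dist}
Adjacent vertices of $H$ have squared distance at least $4$. Nonadjacent vertices have squared distance at most $4-\delta^4/4$.
\end{claim}
\begin{claimproof}
The squared distance between hub $j'$ and a link adjacent to hub $j$ is
\[
4-\varepsilon(\sqrt3-\varepsilon)\,\|e(j\delta)-e(j'\delta)\|^2.
\]
This is $4$ if $j=j'$. Otherwise the norm is at least $\delta/2$, and the value is at most $4-\delta^4/4$.

Consider two links, adjacent to hubs $j$ and $j'$, whose second components are the unit vectors $y$ and $y'$. Their squared distance is
\[
4-\|y+y'\|^2+\varepsilon^2\|e(j\delta)-e(j'\delta)\|^2.
\]
For adjacent links $y'=-y$, so this is at least $4$. For nonadjacent links the angle between $y$ and $-y'$ is at least $\delta$, because all angles $\varphi$ are multiples of $\pi/6$ and $N\delta=0.001$. The value is then at most $4-\delta^2/4+4\delta^4\le4-\delta^4/4$.

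For the remaining pairs, first set $\delta=\varepsilon=0$. This moves each point by less than $0.002$ and, as all distances are below $3$, changes each squared distance by less than $0.03$. Now all hubs coincide, and their squared distance to $c_\ell$ is $(\sqrt3-1)^2+25/16<3$. Two vertices of the triangle have squared distance $75/16$. A link and $c_\ell$ have squared distance $57/16+\frac52\cos(\varphi-2\pi\ell/3)$. This is at least $77/16$ if they are adjacent, and at most $57/16$ otherwise. Every one of these values lies on the required side of $4$ with a margin of at least $7/16$.
\end{claimproof}

By Claim~\ref{cl:dist}, adjacent vertices are at distance at least $2$, and nonadjacent ones at distance at most $2-\delta^4/16$. Balls of diameter $2-\delta^4/32$ around these points therefore represent the complement of $H$. This remains true if each center moves by less than $\delta^4/64$. So we can compute suitable rational centers with $O(\log N)$ bits in polynomial time, and rescale to unit balls.

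By Claim~\ref{cl:col}, this unit ball graph has a partition into three cliques if and only if $G$ is $3$-colorable. It has $O(|V(G)|+|E(G)|)$ vertices, so a $2^{o(n)}$-time algorithm for \CC on such graphs would contradict the ETH.
\end{proof}

\end{document}
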